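\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Hn}{{\mathbb H}^n}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\lin}{{\mathrm{lin}}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{\sc Example}[section]
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[The Glassey exponent on hyperbolic manifolds]{The collapse of the Glassey exponent for semilinear wave equations on hyperbolic manifolds}
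\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the wave, Klein--Gordon and shifted wave equations with a derivative nonlinearity on the hyperbolic space $\Hn$,
\[
u_{tt}-\Delta u-\rho^2u+\kappa^2u=c_1|u_t|^p+c_2|\nabla u|^p+c_3|\partial u|^p,
\]
where $\rho=\frac{n-1}2$, $\kappa\geq0$ and $p>1$. For $n=2,3,4$ we prove that small initial data give global solutions, which scatter, for every $p>1$. So the Euclidean Glassey exponent $1+\frac2{n-1}$ is replaced by
\[ p_c=1. \]
This was known for radial solutions. Here the data are only small in a Sobolev space, with no symmetry, weight or angular regularity. For $n\geq5$ the same conclusion holds above an explicit power. The results extend to convex cocompact quotients $\Gamma\backslash\Hn$ with exponent of convergence $\delta_\Gamma<\rho$. If $\delta_\Gamma>\rho$, the shifted equation with nonlinearity $|u_t|^p$ has arbitrarily small data without a global solution, for every $p>1$.
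\end{abstract}

\maketitle

\section{Introduction}

This paper is about small data solutions to the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
\Box u:=u_{tt}-\Delta u-\rho^2u+\kappa^2u=F(\partial u), & t\geq0,\ x\in X,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in X.
\end{cases}
\end{equation}
Here $X=\Gamma\backslash\Hn$ is the quotient of the hyperbolic space of dimension $n\geq2$ by a discrete torsion-free group of isometries, the main example being $X=\Hn$. The unknown $u$ is real, $\rho=\frac{n-1}2$, $\kappa\geq0$, $\partial u=(u_t,\nabla u)$ and
\begin{equation}\label{eq:F}
F(\partial u)=c_1|u_t|^p+c_2|\nabla u|^p+c_3|\partial u|^p,\qquad p>1,\quad c_1,c_2,c_3\in\R .
\end{equation}
The choice $\kappa=\rho$ gives the wave equation and $\kappa=0$ gives the shifted wave equation. We look for the critical exponent $p_c$ above which all small data produce global (in time) solutions.

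We first recall the Euclidean problem
\[ u_{tt}-\Delta u=|u_t|^p,\qquad x\in\R^n. \]
Glassey conjectured that its critical exponent is $p_G(n)=1+\frac2{n-1}$. Blow-up for $p\leq p_G(n)$ goes back to John \cite{J} for $n=3$, and a proof in all dimensions is in \cite{Zh}. Global existence for $p>p_G(n)$ was obtained by Sideris \cite{Si} for radial data and $n=3$, and then by Hidano and Tsutaya \cite{HT} and Tzvetkov \cite{Tz} for general data and $n=2,3$. Hidano, Wang and Yokoyama \cite{HWY} treated radial data in all dimensions. We refer to \cite{W} for asymptotically flat manifolds. The case of non-radial data with $n\geq4$ is listed as open in \cite{DW1,DW2}.

On $\Hn$, most of the literature concerns the nonlinearity $|u|^p$. After the works of Fontaine \cite{Fo}, Tataru \cite{Ta} and Metcalfe and Taylor \cite{MT}, it was shown in \cite{APV,AP,SSW} that small solutions are global for $p$ arbitrarily close to $1$. Zhang \cite{Z} extended the dispersive estimates, and their nonlinear applications, to convex cocompact quotients with $\delta_\Gamma<\rho$. The same condition was used for the Schr\"odinger equation in \cite{BGH}.

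The Glassey problem on $\Hn$ was taken up recently by Dai and Wang. In \cite{DW1} they proved global existence for small \emph{radial} data in $H^2\times H^1$ when $\kappa=0$, $n\geq3$ and $1<p<\frac n{n-2}$. They also allow small perturbations of the operator and more general $C^1$ nonlinearities. In \cite{DW2} they studied Klein--Gordon equations on asymptotically hyperbolic manifolds, with applications to derivative nonlinearities under spherical symmetry. We know of no previous result for non-radial data when $p$ is close to $1$.

Our goal is to remove the symmetry. We prove that $p_c=1$ for $n=2,3,4$ and every $\kappa\geq0$, on $\Hn$ and on a class of quotients which may have trapped geodesics.

The difficulty is the following. The energy method requires $\|\partial u(t)\|_{L^\infty}^{p-1}$ to be integrable in time. For $\kappa>0$ free waves decay like $t^{-3/2}$, which is enough only if $p>5/3$. For data in a Sobolev space, the Strichartz estimates give at best square integrability, which is enough only if $p\geq3$. On the other hand, the dispersive estimates lose derivatives, and \eqref{eq:main} has none to spare.

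We therefore split Duhamel's integral, at each frequency $M$, into two zones. On the last time interval of length $T\approx\log M$ we move the leading part of $F$ to the left-hand side. There it acts as a small time-dependent damping of indefinite sign, and costs only a small power of $M$. The waves emitted earlier have dispersed at the end of this interval, in spite of the damping, and we gain a large power of $M$. The first step is a form of Bony's paralinearization \cite{Bo}. The idea of gaining powers of the frequency by propagating for a logarithmic time in a hyperbolic geometry comes from \cite{An,NZ}, and it was used for waves with a smooth stationary damping in \cite{Sch}. In our case the damping is rough, depends on time and is not confined to a fixed region.

The paper is arranged as follows:
\begin{itemize}
\item in Section~\ref{sec:results}, we state the existence and nonexistence results;
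\item in Section~\ref{sec:linear}, we prove $L^{q'}-L^q$ estimates for the linear equation, without and with a first order perturbation;
\item in Section~\ref{sec:global}, we use them to prove Theorem~\ref{thm:main};
\item in Section~\ref{sec:test}, we prove Proposition~\ref{prop:blowup};
\item in the Appendix, we fix the notation and state the known results that we use.
\end{itemize}

\section{Main results}\label{sec:results}

Our assumption on $\Gamma$ is that, for some $\delta\in[0,\rho)$ and $C>0$,
\begin{equation}\label{eq:H}
\#\{\gamma\in\Gamma:\ d(x,\gamma y)\leq R\}\leq Ce^{\delta R}\qquad\text{for all } x,y\in\Hn,\ R\geq0 .
\end{equation}
This is trivially true for $X=\Hn$. We write $\bu=(u,u_t)$, $\bu_0=(u_0,u_1)$ and $\cH^a=H^{a+1}(X)\times H^a(X)$, and we denote by $S(t)$ the group which solves $\Box u=0$ on such pairs. It preserves the energy
\[ \|(f_0,f_1)\|_{\mathcal E}^2=\int_X\bigl(f_1^2+|\nabla f_0|^2+(\kappa^2-\rho^2)f_0^2\bigr)\,dx, \]
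which is nonnegative under \eqref{eq:H} (see Lemma~\ref{lem:KS}). The energy space $\mathcal E$ is the corresponding completion of $\cH^0$; it equals $\cH^0$ if $\kappa>0$. Finally, we put
\[ b_0=\max\Bigl\{2,\frac4{n-1},p-1\Bigr\},\qquad s_0=\frac n2-\frac1{b_0}. \]

\begin{theorem}\label{thm:main}
Let $n\geq2$, $\kappa\geq0$, $p>1$, and let $\Gamma$ satisfy \eqref{eq:H}. If
\begin{equation}\label{eq:s}
s_0<s<p+\frac12,
\end{equation}
then there is $\epsilon>0$ such that, whenever $\|\bu_0\|_{\cH^s}\leq\epsilon$, problem \eqref{eq:main} has a unique solution with
\[ \bu\in C([0,\infty),\cH^s),\qquad \partial u\in L^{b_0}_{\mathrm{loc}}([0,\infty),L^\infty(X)). \]
The function $\mathcal N(t)=\|u(t)\|_{L^{p+1}}+\|\partial u(t)\|_{L^{p+1}}$ satisfies
\begin{equation}\label{eq:N}
\|\mathcal N\|_{L^2(0,\infty)}+\|\mathcal N\|_{L^\infty(0,\infty)}\lesssim\|\bu_0\|_{\cH^s},
\end{equation}
and $S(-t)\bu(t)$ converges in $\mathcal E$ as $t\to\infty$. If the data have compact support, then $\mathcal N(t)=O(t^{-3/2})$.
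\end{theorem}

\begin{remark}
For $n=2,3,4$ the range \eqref{eq:s} is nonempty for every $p>1$, since $s_0<2$ always and $s_0\leq\frac32$ if $p\leq3$. Hence $p_c=1$ in these dimensions. For $n\geq5$ the range is nonempty if and only if
\[ p+\min\Bigl\{\frac12,\frac1{p-1}\Bigr\}>\frac{n-1}2, \]
that is, $p>\frac{n-2}2$ for $5\leq n\leq8$. This restriction comes from the limited smoothness of $F$ and is already needed in our proof of local existence. We make no claim about smaller powers when $n\geq5$.
\end{remark}

\begin{example}
Let $1<p\leq3$. For $u_{tt}-\Delta u=|u_t|^p$ on $\mathbb H^3$, global existence holds for data which are small in $H^{s+1}\times H^s$, for any $s>1$. For $p=2,3$ this is the regularity of the local theory in $\R^3$ of Ponce and Sideris \cite{PS}. On $\mathbb H^2$ and $\mathbb H^4$ the conditions are $s>\frac34$ and $s>\frac32$.
\end{example}

\begin{example}
Let $\Gamma$ be convex cocompact, and let $\delta_\Gamma$ be the exponent of convergence of $\sum_\gamma e^{-\delta d(o,\gamma o)}$. Then the inequality in \eqref{eq:H} holds for every $\delta>\delta_\Gamma$. Indeed, the nearest point projection onto the convex hull of the limit set commutes with $\Gamma$ and does not increase distances, so it suffices to take $x,y$ in a compact set. Thus Theorem~\ref{thm:main} applies if $\delta_\Gamma<\rho$.
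\end{example}

We now turn to nonexistence. If $\delta_\Gamma>\rho$, the bottom of the spectrum of $-\Delta$ on $X$ is $\lambda_0(X)=\delta_\Gamma(2\rho-\delta_\Gamma)<\rho^2$, see \cite{Su}.

\begin{proposition}\label{prop:blowup}
Let $n\geq2$, $\kappa=0$, $p>1$, $F=|u_t|^p$ and $\lambda_0(X)<\rho^2$. If $u_0=0$ and $u_1\in C_c^\infty(X)$ is nonnegative and not identically zero, then \eqref{eq:main} has no solution with $\bu\in C([0,\infty),\cH^0)$ and $|u_t|^p\in L^1_{\mathrm{loc}}([0,\infty),L^2)$.
\end{proposition}

\begin{remark}
Consider the shifted equation with $F=|u_t|^p$ on a convex cocompact manifold of dimension $n\leq4$. Theorem~\ref{thm:main} and Proposition~\ref{prop:blowup} give
\[ p_c=\begin{cases}1,&\delta_\Gamma<\rho,\\ \infty,&\delta_\Gamma>\rho.\end{cases} \]
In particular, the threshold $\rho$ in \eqref{eq:H} cannot be raised when $\kappa=0$. We do not treat $\delta_\Gamma=\rho$, nor $\delta_\Gamma>\rho$ with $\kappa>0$.
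\end{remark}

\section{$L^{q'}-L^q$ estimates for the linear problems}\label{sec:linear}

In this section we assume \eqref{eq:H}, fix $q\in(2,\infty)$ and put
\[ \nu=(\rho-\delta)\Bigl(1-\frac2q\Bigr)>0 . \]
Functions on $X$ are identified with $\Gamma$-invariant functions on $\Hn$.

If $\gamma\neq1$ moves a point by a distance $l\leq1$, then at least $1/l$ distinct powers of $\gamma$ move it by at most $1$. So \eqref{eq:H} gives $r_0\in(0,1]$ such that the injectivity radius of $X$ exceeds $10r_0$. We take a maximal $r_0$-separated set $\{x_i\}\subset X$ and a partition of unity $\chi_i\in C_c^\infty(\Omega_i)$, $\Omega_i=B(x_i,2r_0)$, with uniformly bounded derivatives. Each ball $B(x_i,10r_0)$ is isometric to one fixed ball of $\Hn$, on which we fix normal coordinates and an orthonormal frame. If $E$ is one of the spaces $H^a$, $L^\infty$, $C^\alpha$, $C^k$ on $\R^n$, we set
\[ \|f\|_{\ell^mE}=\bigl\|\bigl(\|\chi_if\|_E\bigr)_i\bigr\|_{\ell^m},\qquad \ell^m\cH^a=\ell^mH^{a+1}\times\ell^mH^a . \]
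Vector fields are measured through their components. Then $\ell^2H^a=H^a(X)$, see \cite[Chapter 7]{Tr}. Moreover,
\[ \ell^{q'}H^a\subset H^a(X)\subset\ell^qH^a,\qquad \ell^{q'}L^2\subset L^{q'}(X), \]
and $\ell^qL^2$ is the dual of $\ell^{q'}L^2$. A ball of fixed radius meets a bounded number of the $\Omega_i$. Hence uniform local estimates can be summed in any $\ell^m$, and we do so without comment.

A kernel $K$ on $\Hn\times\Hn$ is called invariant if $K(\gamma x,\gamma y)=K(x,y)$ for all $\gamma\in\Gamma$. It acts on functions on $X$ by $Kf(x)=\int_{\Hn}K(x,y)f(y)\,dy$. We write $d=d(x,y)$. The first lemma is a form of the Kunze--Stein phenomenon (compare \cite{APV,Z}).

\begin{lemma}\label{lem:KS}
We have $-\Delta\geq\rho^2$ on $L^2(X)$. If $k,R\geq0$ and $K$ is an invariant kernel with $|K|\leq\jb d^ke^{-\rho d}\,\mathbf 1_{d\geq R}$, then
\[ \|Kf\|_{\ell^qL^\infty}\leq C_k\,e^{-\nu R/2}\|f\|_{L^{q'}(X)} . \]
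\end{lemma}

\begin{proof}
Let $\varphi_0$ be the spherical function of Lemma~\ref{lem:spherical}. By \eqref{eq:H}, the series $h(x)=\sum_\gamma\varphi_0(d(x,\gamma o))$ converges locally uniformly. It defines a positive solution of $-\Delta h=\rho^2h$ on $X$, and this implies $-\Delta\geq\rho^2$.

Let $K_j=\mathbf 1_{d\leq j}$. The mean of $h$ over the sphere of center $x$ and radius $l$ in $\Hn$ is $\varphi_0(l)h(x)$. So $K_jh\lesssim\jb je^{\rho j}h$, and Schur's test gives $\|K_j\|_{L^2\to L^2}\lesssim\jb je^{\rho j}$. By \eqref{eq:H}, $\|K_j\|_{L^1\to L^\infty}\lesssim e^{\delta j}$. We interpolate and use $\sup_{\Omega_i}K_j|f|\leq\inf_{\Omega_i}K_{j+4}|f|$ to get
\[ \|K_j\|_{L^{q'}\to\ell^qL^\infty}\lesssim\jb je^{(\rho-\nu)j}. \]
The claim follows from $|K|\lesssim\sum_{j\in\N,\,j\geq R}\jb j^ke^{-\rho j}K_j$.
\end{proof}

We put $D=\sqrt{-\Delta-\rho^2}$ and $\omega=\omega(\lambda)=\sqrt{\lambda^2+\kappa^2}$, and we also write $\omega$ for $\omega(D)$. The entries of $S(t)$ are $\cos t\omega$, $\omega^{-1}\sin t\omega$ and $-\omega\sin t\omega$. If $m$ is an even Schwartz function, then $m(D)$ acts on $L^2\cap L^{q'}(X)$ through the invariant kernel
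\begin{equation}\label{eq:kernel}
\int_0^\infty m(\lambda)\varphi_\lambda(d)\mu(\lambda)\,d\lambda=\int_{S_y}\int_0^\infty m(\lambda)e^{(i\lambda-\rho)z}\mu(\lambda)\,d\lambda\,d\theta ,
\end{equation}
in the notation of Lemma~\ref{lem:spherical}. When $\hat m$ has compact support, this follows from the finite speed of propagation of $\cos tD$. The general case follows by density and Lemma~\ref{lem:KS}.

We fix a real even $\phi\in C_c^\infty((-2,2))$ with $\phi=1$ on $[-1,1]$, put $\psi(\lambda)=\phi(\lambda)-\phi(2\lambda)$, and fix a power of two $M_0\geq\max\{2,4\kappa\}$. The letter $M$ denotes powers of two, so that $1=\phi(\lambda/M_0)+\sum_{M>M_0}\psi(\lambda/M)$.

\subsection*{Considerations at low frequencies}

\begin{lemma}\label{lem:low}
Let $m$ be an even Schwartz function and $k\in\N$. As operators from $L^{q'}$ to $\ell^qC^k$,
\begin{gather*}
\|m(D)\cos t\omega\|+\Bigl\|m(D)\frac{\sin t\omega}\omega\Bigr\|\lesssim\jb t^{-3/2},\qquad t\in\R,\\
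\Bigl\|m(D)\frac{\sin t\omega\,\sin t'\omega}{\omega^2}\Bigr\|\lesssim\jb{t-t'}^{-3/2},\qquad t,t'\geq0.
\end{gather*}
The constants are bounded by a Schwartz seminorm of $m$.
\end{lemma}

\begin{proof}
For $j\leq k$ let $g(\lambda)=m\,\omega^{-2}\mu\,\nabla_x^j\varphi_\lambda(d)$ and $G(t)=\int_0^\infty g\cos(t\omega)\,d\lambda$. By Lemma~\ref{lem:spherical}, $g$ is an even Schwartz function, also when $\kappa=0$, and each of its seminorms is $O(\jb d^Ce^{-\rho d})$ for some $C$. The $x$-derivatives of the three kernels are $-G''(t)$, $-G'(t)$ and $\frac12(G(t-t')-G(t+t'))$. By Lemma~\ref{lem:KS}, it suffices to bound $G,G',G''$ by $\jb t^{-3/2}$ times a seminorm of $g$.

If $\kappa=0$, this is clear because $G=\frac12\hat g$. If $\kappa>0$, then $g$ vanishes to second order at $0$. So for $l=0,1,2$ and $|t|\geq1$,
\[ \int_0^\infty e^{it\omega}\omega^lg\,d\lambda=\frac it\int_0^\infty e^{it\omega}\,\partial_\lambda\bigl(\omega^{l+1}g/\lambda\bigr)\,d\lambda . \]
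Since $\omega''=\kappa^2\omega^{-3}$, van der Corput's lemma on unit intervals gives a further factor $|t|^{-1/2}$.
\end{proof}

\subsection*{Considerations at high frequencies}

\begin{lemma}\label{lem:high}
Let $M>M_0$ and $t\geq0$. Let $\mathfrak a(x,y,\theta,\lambda)$ be invariant under $\Gamma$, supported in $M/2\leq\lambda\leq2M$, and such that $|\partial_\lambda^l\mathfrak a|\leq C_lM^{-l}$ for all $l$. Then the kernel
\[ K(x,y)=\int_{S_y}\int_0^\infty e^{-\rho z+i(\lambda z-\omega t)}\,\mathfrak a\,d\lambda\,d\theta \]
satisfies, for every $N$,
\[ \|K\|_{L^{q'}\to\ell^qL^\infty}\lesssim M\bigl(e^{-\nu t/4}+(1+Mt)^{-N}\bigr). \]
\end{lemma}

\begin{proof}
We have $\int e^{-\rho z}d\theta=\varphi_0(d)$, so $|K|\lesssim M\varphi_0(d)$. We use this bound in the zone $d\geq t/2$. In the zone $d<t/2$ we have $|z|\leq t/2$, while $\omega'\geq3/4$ on the support of $\mathfrak a$. Hence $|\partial_\lambda(\lambda z-\omega t)|\geq t/4$, and the derivatives of the phase of order $l\geq2$ are $O(tM^{1-l})$. Integration by parts gives $|K|\lesssim M(1+Mt)^{-N}\varphi_0(d)$ there. Now we apply Lemma~\ref{lem:KS} in each zone.
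\end{proof}

Putting the two ranges together we obtain the following estimates, which lose an arbitrarily small amount of regularity. Estimates of this type are known in the settings of \cite{APV,AP,Z}.

\begin{proposition}\label{prop:free}
If $a'>a\geq0$, then
\begin{align}
\|S(t)\bff\|_{\ell^q\cH^a}&\lesssim\jb t^{-3/2}\|\bff\|_{\ell^{q'}\cH^{a'}},\qquad t\in\R,\label{eq:disp}\\
\sum_{j\geq0}\|S(j)\bff\|_{\ell^q\cH^a}^2&\lesssim\|\bff\|_{\cH^{a'}}^2.\label{eq:L2}
\end{align}
\end{proposition}

\begin{proof}
Let $a_1,a_2\geq0$ and $l\in\{-1,0,1\}$, and consider $\psi(D/M)\omega^le^{\pm it\omega}$ as an operator from $\ell^{q'}H^{a_1}$ to $\ell^qH^{a_2}$. By the spectral theorem its norm is $O(M^{l+a_2-a_1})$ for all $t$. Each $x$-derivative of its kernel \eqref{eq:kernel} costs a factor $M$. So Lemma~\ref{lem:high} shows that the norm is $O(M^{-N}\jb t^{-3/2})$ for $|t|\geq C_N\log M$, for any $N$. Therefore
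\begin{equation}\label{eq:dyadic}
\|\psi(D/M)\omega^le^{\pm it\omega}\|_{\ell^{q'}H^{a_1}\to\ell^qH^{a_2}}\lesssim M^{l+a_2-a_1}(\log M)^{3/2}\jb t^{-3/2}.
\end{equation}
We sum over $M>M_0$ and use Lemma~\ref{lem:low} for $\phi(D/M_0)S(t)$. This gives \eqref{eq:disp}.

Next, let $T_j=\psi(D/M)e^{\pm ij\omega}$. Estimate \eqref{eq:dyadic} also holds with $\psi^2$ in place of $\psi$, so
\[ \|T_jT_k^*\|_{\ell^{q'}L^2\to\ell^qL^2}\lesssim(\log M)^{3/2}\jb{j-k}^{-3/2}. \]
Young's inequality and the $TT^*$ argument give the case $e=0$ of
\[ \Bigl(\sum_j\|T_jf\|^2_{\ell^qH^e}\Bigr)^{1/2}\lesssim M^e\log M\,\|f\|_{L^2},\qquad e\geq0 . \]
For even integers $e$ it follows from the local elliptic estimate $\|g\|_{\ell^qH^e}\lesssim\|g\|_{\ell^qL^2}+\|D^eg\|_{\ell^qL^2}$, and for the other $e$ by interpolation. By Lemma~\ref{lem:low}, the same argument applies to $\phi(D/M_0)\cos j\omega$ and $\phi(D/M_0)\omega^{-1}\sin j\omega$. Summing over $M$ we get \eqref{eq:L2}.
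\end{proof}

\subsection*{Considerations for the perturbed equation}

Let $Y$ be a smooth real vector field on $\R\times X$, acting on functions as a first order operator, such that
\begin{equation}\label{eq:eta}
\int_t^{t+1}\|Y(t')\|_{L^\infty}\,dt'\leq\eta\leq1\qquad\text{for all }t .
\end{equation}
We denote by $U(t,t')$ the propagator of $\Box u=Yu$ on pairs $(u,u_t)$.

\begin{lemma}\label{lem:energy}
There is $C_*$, independent of $Y$, such that
\begin{equation}\label{eq:crude}
\|U(t,t')\|_{\ell^q\cH^0\to\ell^q\cH^0}\leq C_*e^{C_*(t-t')},\qquad t\geq t'.
\end{equation}
For every $\vartheta>0$ there are $\eta_\vartheta,C_\vartheta>0$ such that, if $\eta\leq\eta_\vartheta$,
\begin{equation}\label{eq:slow}
\|U(t,t')\|_{\cH^0\to\cH^0}\leq C_\vartheta e^{\vartheta(t-t')},\qquad t\geq t'.
\end{equation}
\end{lemma}

\begin{proof}
Since $-\Delta\geq\rho^2$, the quantity $E=\|\bu\|_{\mathcal E}^2+\vartheta^2\|u\|_{L^2}^2$ is equivalent to $\|\bu\|_{\cH^0}^2$, with constants depending on $\vartheta$. We have
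\[ E'=2\vartheta^2\langle u,u_t\rangle+2\langle Yu,u_t\rangle\leq\bigl(\vartheta+C_\vartheta'\|Y(t)\|_{L^\infty}\bigr)E . \]
This gives \eqref{eq:slow}. With $\vartheta=1$ it also gives a uniform bound on $\cH^0$ for $t-t'\leq1$. By finite speed of propagation, this bound carries over to $\ell^q\cH^0$. Iterating it we get \eqref{eq:crude}.
\end{proof}

The kernel of $\psi(D/M)$ need not be integrable on $\Hn$, so we use local versions of these operators. We fix a real even $\zeta\in C_c^\infty((-r_0,r_0))$ equal to $1$ near $0$. We define $\phi_M$ by $\hat\phi_M(t)=\zeta(t)M\hat\phi(Mt)$ and put
\[ \Pi_M=\phi_M(D),\qquad P_M=\Pi_M-\Pi_{M/2}=\psi(D/M)+e_M(D). \]
The function $e_M$ is even, and each of its Schwartz seminorms is $O(M^{-N})$ for all $N$. The local properties of $\Pi_M$ and $P_M$ are listed in Lemma~\ref{lem:LP}.

The next theorem is our main linear estimate. In it, $\partial^k$ denotes covariant derivatives of order $k$ in $(t,x)$.

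\begin{theorem}\label{thm:linear}
Let $N>0$, $K_N=16(n+N)/\nu$, $M>M_0$ and
\[ \Lambda=M^{1/14},\qquad T=\lceil K_N\log M\rceil . \]
Assume that $Y=0$ for $t\leq0$, that \eqref{eq:eta} holds with $\eta\leq\nu/8$, and that
\begin{equation}\label{eq:Yder}
|\partial^kY|\leq C_k\Lambda^{k+1}\qquad\text{for all }k\geq0 .
\end{equation}
Then, for all $\tau\geq0$ and $f\in L^2\cap L^{q'}(X)$,
\[ \|U(T,0)S(\tau)(0,P_Mf)\|_{\ell^q\cH^0}\leq CM^{-N}\jb{T+\tau}^{-3/2}\|f\|_{L^{q'}} . \]
The constant $C$ is independent of $M,\tau,f$, and depends on $Y$ only through the $C_k$.
\end{theorem}

\begin{proof}
We may take $f$ real with $\|f\|_{L^{q'}}=1$. By \eqref{eq:crude}, the operators $U(T,t)$ with $0\leq t\leq T$ are bounded on $\ell^q\cH^0$ by a fixed power of $M$. Also $\jb\tau^{-3/2}\lesssim T^{3/2}\jb{T+\tau}^{-3/2}$. So Lemma~\ref{lem:low} takes care of $e_M(D)f$, and we may replace $P_M$ by $\psi(D/M)$.

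We first correct each plane wave in \eqref{eq:kernel}. We lift $Y$ to $\R\times\Hn$ and fix $y$ and $\theta\in S_y$. In horospherical coordinates $(z,x')\in\R\times\R^{n-1}$, the metric is $dz^2+e^{2z}|dx'|^2$ and
\[ \Delta=\partial_z^2+2\rho\,\partial_z+\sum_kZ_k^2,\qquad Z_k=e^{-z}\partial_{x'_k}. \]
The orthonormal frame $\partial_t,\partial_z,Z_k$ has constant connection coefficients, which are the same for all $(y,\theta)$. Let $Y^0$ and $Y^z$ be the components of $Y$ along $\partial_t$ and $\partial_z$. Put $\Phi=-\rho z+i(\lambda z-\omega(t+\tau))$. A direct computation gives
\[ e^{-\Phi}(\Box-Y)e^\Phi=-2i\omega\Bigl(\partial_t+\partial_z-\frac{Y^0-Y^z}2\Bigr)+Q, \]
where
\[ Q=\partial_t^2-\partial_z^2-\sum_kZ_k^2-Y+2i(\omega-\lambda)\partial_z+\bigl(\rho+i(\omega-\lambda)\bigr)Y^z . \]
For $g$ vanishing for $t\leq0$ we define
\[ \mathcal Ig(t,z,x')=\int_0^\infty g(t-h,z-h,x')\,dh, \]
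so that $(\partial_t+\partial_z)\mathcal Ig=g$. We set
\[ \Theta=\tfrac12\mathcal I(Y^0-Y^z),\qquad \tilde Q=e^{-\Theta}Qe^\Theta,\qquad g_0=1,\qquad g_{j+1}=\frac1{2i\omega}\mathcal I\tilde Qg_j . \]
The functions $\Theta$, $\tilde Qg_j$ and $g_{j+1}$ vanish for $t\leq0$. For every $J$ we have
\begin{equation}\label{eq:wkb}
(\Box-Y)\Bigl(e^{\Phi+\Theta}\sum_{j=0}^Jg_j\Bigr)=e^{\Phi+\Theta}\tilde Qg_J .
\end{equation}

Let us write $g\in\cO(B)$ if any $k$ frame derivatives of $\partial_\lambda^lg$ are $O(B\Lambda^kM^{-l})$, for all $k,l$, uniformly in $t\leq T$, $\lambda\in[M/2,2M]$, $x$, $y$ and $\theta$. The components of $Y$ are in $\cO(\Lambda)$, and $\omega-\lambda\in\cO(1)$. The operator $\mathcal I$ commutes with $\partial_t$ and $\partial_z$, and
\[ Z_k\bigl[g(t-h,z-h,x')\bigr]=e^{-h}(Z_kg)(t-h,z-h,x') . \]
Since $e^{-h}\leq1$ and $T\lesssim\Lambda$, it follows that $\mathcal I$ maps $\cO(B)$ to $\cO(B\Lambda)$. Hence $\Theta\in\cO(\Lambda^2)$, and $\tilde Q$ maps $\cO(B)$ to $\cO(B\Lambda^6)$. As $\Lambda^7/M=M^{-1/2}$, we obtain
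\begin{equation}\label{eq:amplitudes}
g_j\in\cO(M^{-j/2}),\qquad \tilde Qg_J\in\cO(M^{(1-J)/2}).
\end{equation}
Moreover $\Theta$ does not depend on $\lambda$, and \eqref{eq:eta} gives $e^\Theta\leq e^{\eta T}\lesssim M^{K_N}$ for $t\leq T$.

We now superpose the corrected waves:
\[ w(t,x)=\int_{\Hn}\int_{S_y}\int_0^\infty e^{\Phi+\Theta}\sum_{j=0}^Jg_j\;\frac{\psi(\lambda/M)\mu(\lambda)}\omega\,d\lambda\,d\theta\,f(y)\,dy . \]
The construction involves only the metric, the function $z$, its gradient flow and $Y$. So the kernel is invariant. By Lemma~\ref{lem:KS} the integral converges together with all its $(t,x)$-derivatives, and $w$ is a smooth function on $\R\times X$. By \eqref{eq:kernel}, $w=\omega^{-1}e^{-i(t+\tau)\omega}\psi(D/M)f$ for $t\leq0$. Thus the Cauchy data of $-\operatorname{Im}w$ at $t=0$ are $S(\tau)(0,\psi(D/M)f)$. Since $Y$ is real, it suffices to estimate
\begin{equation}\label{eq:wduh}
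U(T,0)\bw(0)=\bw(T)-\int_0^TU(T,t)\bigl(0,(\Box-Y)w(t)\bigr)\,dt .
\end{equation}

By \eqref{eq:amplitudes}, the kernels of $w(T)$ and $\partial w(T)$ are $M^{n-1}e^{\eta T}$ times kernels of the form considered in Lemma~\ref{lem:high}. Hence, for every $N'$,
\[ \|\bw(T)\|_{\ell^q\cH^0}\lesssim M^ne^{\eta T}\bigl(e^{-\nu(T+\tau)/4}+(M(T+\tau))^{-N'}\bigr). \]
Our choices of $\eta$ and $K_N$ give $M^ne^{\eta T}e^{-\nu(T+\tau)/4}\leq M^{-N}e^{-\nu(T+\tau)/16}$. With $N'\geq n+N+K_N$, the first term of \eqref{eq:wduh} has the required bound.

In the same way, \eqref{eq:wkb}, \eqref{eq:amplitudes} and Lemma~\ref{lem:high} give
\[ \|(\Box-Y)w(t)\|_{\ell^qL^2}\lesssim M^{n+K_N-J/2}\jb\tau^{-3/2},\qquad0\leq t\leq T. \]
If $J$ is large enough, this beats the fixed power of $M$ which bounds $U(T,t)$. So the second term of \eqref{eq:wduh} has the required bound too.
\end{proof}

\section{Proof of the global existence result}\label{sec:global}

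By \eqref{eq:s} we can choose $b\in(b_0,\infty)$, $\alpha\in(0,1)$ and $\sigma,\sigma'$ with
\[ \frac n2-\frac1b+\alpha<\sigma<\sigma'<s . \]
We put
\[ q=\min\{b,p+1\}>2,\qquad\frac1r=\frac12-\frac1q,\qquad\beta=\min\{1,p-1\}. \]
From $q\leq p+1$ we get
\begin{equation}\label{eq:exponents}
\frac pq\geq\frac1{q'}>\frac12,\qquad\frac{p-1}q\geq\frac1r .
\end{equation}
Let $\bu^\lin(t)=S(t)\bu_0$. We shall control the solution at integer times, through
\[ A_j=\|\bu(j)\|_{\ell^q\cH^\sigma},\qquad B_j=\|\bu^\lin(j)\|_{\ell^q\cH^{\sigma'}} . \]
The proof rests on the inequality
\begin{equation}\label{eq:volterra}
A_j\lesssim B_j+\Sigma_j,\qquad \Sigma_j:=\sum_{0\leq k<j}\jb{j-k}^{-3/2}(A_k+B_k)^p ,
\end{equation}
in which the solution $u$ is measured with the same regularity on both sides.

In an orthonormal frame $F$ is a $C^1$ function on $\R^{1+n}$, with $F(0)=0$, $F'(0)=0$ and
\begin{equation}\label{eq:Fprime}
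|F'(v)-F'(\tilde v)|\lesssim|v-\tilde v|^\beta(|v|+|\tilde v|)^{p-1-\beta}.
\end{equation}
For a vector $v$, the quantity $|v|^p$ is a constant multiple of the mean of $|e\cdot v|^p$ over unit vectors $e$. So Lemma~\ref{lem:Kateb} gives, for $v:\R^n\to\R^{1+n}$,
\begin{equation}\label{eq:comp}
\|F(v)\|_{H^a}\lesssim\|v\|_{L^\infty}^{p-1}\|v\|_{H^a},\qquad0\leq a\leq s .
\end{equation}
Below, $c$ denotes positive exponents which depend only on the parameters just fixed.

\begin{lemma}\label{lem:local}
There is $\epsilon_1\in(0,1]$ such that, if $\bu(k)\in\cH^s$ and $A_k\leq\epsilon_1$, then the solution exists on $I=[k,k+1]$, belongs to $C(I,\cH^s)$, and satisfies
\begin{gather}
\|\bu\|_{L^\infty(I,\ell^q\cH^\sigma)}+\|\partial u\|_{L^b(I,\ell^qC^\alpha)}\lesssim A_k,\label{eq:local}\\
\|F(\partial u)\|_{L^1(I,\ell^{q'}H^\sigma)}\lesssim A_k^p .\label{eq:localF}
\end{gather}
\end{lemma}

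\begin{proof}
Denote the left-hand side of \eqref{eq:local} by $\|u\|_Z$. We sum the local estimates of Lemma~\ref{lem:Strichartz} in $\ell^q$, using $q\leq b$ and Minkowski's inequality. With Duhamel's principle this gives
\[ \|u\|_Z\lesssim A_k+\|\Box u\|_{L^1(I,\ell^qH^\sigma)} . \]
Since $b>p-1$, it follows from \eqref{eq:exponents}, \eqref{eq:Fprime}, \eqref{eq:comp} and H\"older's inequality that
\begin{align*}
\|F(\partial u)\|_{L^1(I,\ell^{q'}H^\sigma)}&\lesssim\|u\|_Z^p,\\
\|F(\partial u)\|_{L^1(I,H^s)}&\lesssim\|u\|_Z^{p-1}\|\bu\|_{L^\infty(I,\cH^s)},\\
\|F(\partial u)-F(\partial\tilde u)\|_{L^1(I,L^2)}&\lesssim(\|u\|_Z+\|\tilde u\|_Z)^{p-1}\|\bu-\tilde\bu\|_{L^\infty(I,\cH^0)} .
\end{align*}
So, if $\epsilon_1$ is small, the Picard iterates are $O(A_k)$ in $Z$, are bounded in $L^\infty(I,\cH^s)$, and converge in $L^\infty(I,\cH^0)$. The limit is a solution, and it inherits the bounds by lower semicontinuity. It is continuous in $\cH^s$ because $F(\partial u)\in L^1(I,H^s)$.
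\end{proof}

We put $v=\partial u$ and regard $V=F'(v)$ as a vector field in $(t,x)$, so that $Vw=F'(v)\cdot\partial w$. The next lemma shows that $V$ carries the leading part of the nonlinearity.

\begin{lemma}\label{lem:para}
At each fixed time and for $M>M_0$,
\[ \|P_MF(v)-VP_Mu\|_{L^2(X)}\lesssim M^{-\sigma-c}\|v\|_{\ell^qC^\alpha}^{p-1}\|\bu\|_{\ell^q\cH^\sigma}. \]
\end{lemma}

\begin{proof}
We estimate the norm in $L^2(\Omega_i)$. Only the values on $B(x_i,3r_0)$ matter. Let $\tilde\chi$ be a cut-off equal to $1$ near this ball and supported in $B(x_i,4r_0)$. Put
\[ G_i=\|\tilde\chi v\|_{C^\alpha},\qquad H_i=\|\tilde\chi v\|_{H^\sigma}+\|\tilde\chi u\|_{H^{\sigma+1}} . \]
We let $P_M$ act on the components of $v$. The commutator estimate in Lemma~\ref{lem:LP} gives $\|\partial P_Mu-P_Mv\|_{L^2(\Omega_i)}\lesssim M^{-\sigma-1}H_i$. So we may replace $VP_Mu$ by $F'(v)\cdot P_Mv$. We may also replace $v$ by $\tilde\chi v$, which we view as a function on $\R^n$.

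Choose $\iota\in(0,1)$ with $\iota(\sigma+\alpha\beta)>\sigma$, and put $L=M^\iota$. We split $v=v^-+v^+$, where $v^-$ is obtained by applying the Euclidean multiplier $\phi(|\xi|/L)$. Then
\[ \|v^-\|_{L^\infty}\lesssim G_i,\quad\|v^-\|_{H^s}\lesssim L^{s-\sigma}H_i,\quad\|v^+\|_{L^\infty}\lesssim L^{-\alpha}G_i,\quad\|v^+\|_{L^2}\lesssim L^{-\sigma}H_i . \]
We write
\begin{align*}
P_MF(v)-F'(v)\cdot P_Mv={}&P_MF(v^-)-F'(v)\cdot P_Mv^-\\
&+P_M\bigl(F(v)-F(v^-)-F'(v)\cdot v^+\bigr)+[P_M,F'(v)]\cdot v^+ .
\end{align*}
We bound each term in $L^2(\Omega_i)$ by a multiple of $G_i^{p-1}H_i$. For the first two terms, Lemma~\ref{lem:LP} and \eqref{eq:comp} with $a=s$ give the factor
\[ M^{-s}L^{s-\sigma}=M^{-\sigma-(1-\iota)(s-\sigma)}. \]
In the third term, the bracket is $O(G_i^{p-1-\beta}|v^+|^{1+\beta})$ by \eqref{eq:Fprime}. This gives the factor $L^{-\sigma-\alpha\beta}$. Finally $\|F'(v)\|_{C^{\alpha\beta}}\lesssim G_i^{p-1}$. So the kernel bound in Lemma~\ref{lem:LP} and Schur's test give the factor $M^{-\alpha\beta}L^{-\sigma}$ for the last term.

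All these factors are at most $M^{-\sigma-c}$. We conclude by summing in $\ell^2$, using $p/q\geq1/2$.
\end{proof}

To apply Theorem~\ref{thm:linear} we need a smooth approximation of $V$.

\begin{lemma}\label{lem:smooth}
Let $j_*<j$ be integers, and let $u$ be a solution on $\mathcal J=[j_*,j]$ given by Lemma~\ref{lem:local}, with $\bar A=\max_{j_*\leq k<j}A_k\leq\epsilon_1$. For every $\Lambda\geq1$ there is a smooth real vector field $Y$ which vanishes for $t\leq j_*$, satisfies \eqref{eq:Yder}, and obeys
\[ \|Y\|_{L^1(I,\ell^rL^\infty)}\lesssim\bar A^{p-1},\qquad\|Y-\mathbf 1_{\mathcal J}V\|_{L^1(I,\ell^rL^\infty)}\lesssim\Lambda^{-c}\bar A^{p-1} \]
for every interval $I$ of length one. All constants are independent of $u$, $\mathcal J$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $W=\mathbf 1_{\mathcal J}V$ and $g(t)=\mathbf 1_{\mathcal J}(t)\|v(t)\|_{\ell^qC^\alpha}$. By \eqref{eq:local}, $\|g\|_{L^b(I)}\lesssim\bar A$. By \eqref{eq:Fprime} and \eqref{eq:exponents},
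\begin{equation}\label{eq:Wspace}
\|W(t)\|_{\ell^rC^{\alpha\beta}}\lesssim g(t)^{p-1}.
\end{equation}
Since $b>p-1$, the integral of $g^{p-1}$ over an interval of length $h\leq1$ is $O(h^c\bar A^{p-1})$.

The equation gives $\|\partial_tv\|_{\ell^qH^{-1}}\lesssim\bar A(1+g^{p-1})$ on $\mathcal J$. If $0<h\leq1$ and both $t$ and $t'=t-h$ lie in $\mathcal J$, it follows that $\|v(t)-v(t')\|_{\ell^qH^{-1}}\lesssim h^c\bar A$. We use the inequality
\[ \|f\|_{L^\infty}\lesssim R^{\frac n2+1}\|f\|_{H^{-1}}+R^{-\alpha}\|f\|_{C^\alpha},\qquad R\geq1, \]
with $R$ a small negative power of $h$. This gives $\|v(t)-v(t')\|_{\ell^qL^\infty}\lesssim h^c(\bar A+g(t)+g(t'))$. Then \eqref{eq:Fprime} yields
\[ \|W(t)-W(t')\|_{\ell^rL^\infty}\lesssim h^c\bigl(\bar A+g(t)+g(t')\bigr)^{p-1}. \]
The times $t$ for which exactly one of $t,t'$ lies in $\mathcal J$ form two intervals of length $h$. There we use \eqref{eq:Wspace}. Altogether,
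\begin{equation}\label{eq:Wtime}
\|W-W(\cdot-h)\|_{L^1(I,\ell^rL^\infty)}\lesssim h^c\bar A^{p-1}.
\end{equation}

We now mollify the components of each $\chi_iW$ in its chart at the scale $r_0/\Lambda$, and sum over $i$. We convolve the result in time with $\Lambda\varrho(\Lambda t)$, where $\varrho\in C_c^\infty((0,1))$ has integral one. This defines $Y$, which vanishes for $t\leq j_*$. The two stated bounds follow from \eqref{eq:Wspace} and \eqref{eq:Wtime}. Also
\[ |\partial^kY(t)|\lesssim\Lambda^{k+1}\|W\|_{L^1([t-1,t],L^\infty)}\lesssim\Lambda^{k+1}, \]
which is \eqref{eq:Yder}.
\end{proof}

\begin{proposition}\label{prop:volterra}
There is $\epsilon_2\in(0,\epsilon_1]$ such that, if $\bu_0\in\cH^s$, $j\geq1$ and $A_k\leq\epsilon_2$ for $0\leq k<j$, then \eqref{eq:volterra} holds with a constant independent of $j$ and of the data.
\end{proposition}

\begin{proof}
Let $w=u-u^\lin$, so that
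\[ \bw(t)=\int_0^tS(t-t')\bigl(0,F(v(t'))\bigr)\,dt' . \]
By \eqref{eq:disp} and \eqref{eq:localF}, $\|\bw(j)\|_{\ell^q\cH^0}\lesssim\Sigma_j$. We have to recover $\sigma$ derivatives. The identity $1=\Pi_{M_0}^2+\sum_{M>M_0}(\Pi_M+\Pi_{M/2})P_M$ and Lemma~\ref{lem:LP} give
\begin{equation}\label{eq:reproduce}
\|\bw(j)\|_{\ell^q\cH^\sigma}\lesssim\Sigma_j+\sum_{M>M_0}M^\sigma\|P_M\bw(j)\|_{\ell^q\cH^0}.
\end{equation}

Fix $M>M_0$, and let $K_N$, $\Lambda$, $T$ be as in Theorem~\ref{thm:linear} with $N=\sigma+1$. Put
\[ j_*=\max\{0,j-T\},\qquad\bar A=\max_{j_*\leq k<j}A_k,\qquad\bar B=\max_{j_*\leq k<j}B_k . \]
Let $Y$ be given by Lemma~\ref{lem:smooth}, and let $U$ be the associated propagator. On $[j_*,j]$ we have
\[ (\Box-Y)P_Mw=R_M:=\bigl(P_MF(v)-VP_Mu\bigr)+(V-Y)P_Mu+YP_Mu^\lin . \]
On this interval, Lemmas~\ref{lem:LP} and~\ref{lem:Strichartz} and \eqref{eq:local} give
\[ \|\partial P_Mu\|_{\ell^qL^2}\lesssim M^{-\sigma}\bar A,\qquad\|\partial P_Mu^\lin\|_{\ell^qL^2}\lesssim M^{-\sigma'}\bar B . \]
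Since $\ell^rL^\infty\cdot\ell^qL^2\subset L^2$, Lemmas~\ref{lem:para} and~\ref{lem:smooth} imply
\begin{equation}\label{eq:RM}
\|R_M\|_{L^1([j_*,j],L^2)}\lesssim TM^{-\sigma-c_0}(\bar A+\bar B)^p\lesssim T^{5/2}M^{-\sigma-c_0}\Sigma_j ,
\end{equation}
with some $c_0\in(0,1]$ which depends only on the parameters fixed at the start of this section.

We put $\vartheta=c_0/(4K_N)$. By Lemma~\ref{lem:smooth}, \eqref{eq:eta} holds with $\eta\lesssim\epsilon_2^{p-1}$. We choose $\epsilon_2$ so small that $\eta\leq\min\{1,\nu/8,\eta_\vartheta\}$. This choice does not depend on $M$ or $j$. Duhamel's principle now splits $P_M\bw(j)$ into two parts:
\[ P_M\bw(j)=U(j,j_*)P_M\bw(j_*)+\int_{j_*}^jU(j,t)\bigl(0,R_M(t)\bigr)\,dt . \]

By \eqref{eq:slow} and \eqref{eq:RM}, the norm of the integral in $\cH^0\subset\ell^q\cH^0$ is at most a constant times
\[ e^{\vartheta T}T^{5/2}M^{-\sigma-c_0}\Sigma_j\lesssim M^{-\sigma-c_0/2}\Sigma_j . \]

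The first part vanishes if $j_*=0$. Otherwise $j-j_*=T$, and it equals
\[ \int_0^{j_*}U(j_*+T,j_*)S(j_*-t)\bigl(0,P_MF(v(t))\bigr)\,dt . \]
We apply Theorem~\ref{thm:linear}, translated in time, with $\tau=j_*-t$. Together with \eqref{eq:localF}, it bounds the norm of this integral in $\ell^q\cH^0$ by a constant times
\[ M^{-\sigma-1}\int_0^{j_*}\jb{j-t}^{-3/2}\|F(v(t))\|_{L^{q'}}\,dt\lesssim M^{-\sigma-1}\Sigma_j . \]

Hence the series in \eqref{eq:reproduce} is $O(\Sigma_j)$. Since $\bu=\bu^\lin+\bw$, this proves \eqref{eq:volterra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon=\|\bu_0\|_{\cH^s}$ and $E_j=(\sum_{k\leq j}A_k^2)^{1/2}$. By \eqref{eq:L2}, $\|(B_k)\|_{\ell^2}\lesssim\varepsilon$. As long as $E_{j-1}\leq\epsilon_2$, Lemma~\ref{lem:local} extends the solution to $[0,j]$. Proposition~\ref{prop:volterra} and Young's inequality then give
\[ E_0\leq C\varepsilon,\qquad E_j\leq C\varepsilon+C(E_{j-1}+\varepsilon)^p . \]
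If $\varepsilon$ is small, induction yields $E_j\leq2C\varepsilon\leq\epsilon_2$ for all $j$. So the solution is global. Uniqueness follows from \eqref{eq:Fprime}, the energy inequality in $\cH^0$ and Gronwall's lemma, because $\|\partial u\|_{L^\infty}^{p-1}$ is locally integrable.

Since $b>\max\{2,p-1\}$, we have $q\leq p+1\leq nb$. Thus $\sigma>\frac n2-\frac n{p+1}$ and $\ell^qH^\sigma\subset L^{p+1}(X)$. By \eqref{eq:local}, $\mathcal N(t)\lesssim A_k$ for $t\in[k,k+1]$, and \eqref{eq:N} follows.

If the data have compact support, then \eqref{eq:disp} gives $B_j\leq C'\jb j^{-3/2}$, with $C'$ depending on the data. Let $\tilde E_j=\max_{k\leq j}\jb k^{3/2}A_k$. We have $(A_k+B_k)^{p-1}\lesssim\varepsilon^{p-1}$ and $\sum_k\jb{j-k}^{-3/2}\jb k^{-3/2}\lesssim\jb j^{-3/2}$. So \eqref{eq:volterra} gives $\tilde E_j\lesssim C'+\varepsilon^{p-1}\tilde E_j$. Hence $\tilde E_j$ is bounded and $\mathcal N(t)=O(t^{-3/2})$.

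It remains to prove scattering. Let $\bg_k=\bu(k+1)-S(1)\bu(k)$. By \eqref{eq:localF} and Lemma~\ref{lem:Strichartz}, $\|\bg_k\|_{\ell^{q'}\cH^\sigma}\lesssim A_k^p$. The scalar product of $\mathcal E$ is preserved by $S(t)$, and it is bounded on $\ell^q\cH^0\times\ell^{q'}\cH^0$. By \eqref{eq:disp}, for $j'>j$,
\begin{align*}
\|S(-j')\bu(j')-S(-j)\bu(j)\|_{\mathcal E}^2&=\sum_{j\leq k,l<j'}\langle S(l-k)\bg_k,\bg_l\rangle_{\mathcal E}\\
&\lesssim\sum_{k,l\geq j}\jb{k-l}^{-3/2}A_k^pA_l^p\lesssim\sum_{k\geq j}A_k^{2p},
\end{align*}
and this tends to zero as $j\to\infty$. For $t\in[j,j+1]$, \eqref{eq:localF} gives $\|S(-t)\bu(t)-S(-j)\bu(j)\|_{\mathcal E}\lesssim A_j^p$. So $S(-t)\bu(t)$ converges in $\mathcal E$.
\end{proof}

\section{Proof of the nonexistence result by the test function method}\label{sec:test}

We test the equation with a Dirichlet eigenfunction, as in Kaplan's method \cite{Kap}, and with a power of $T-t$. The second factor makes up for the lack of positivity of the fundamental solution when $n\geq4$.

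\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
We fix an integer $m\geq\max\{n,p'\}$. Let $\mathcal W(t)f$ be the solution of $\Box u=0$ with data $(0,f)$. We claim that
\[ \mathcal G_T=\int_0^T(T-t)^m\mathcal W(t)\,dt \]
preserves positivity for every $T>0$. By density it suffices to take $0\leq f\in C_c^\infty(X)$. We lift $f$ to $\Hn$, use Lemma~\ref{lem:formula} and integrate by parts $k$ times. The boundary terms vanish at $t=T$ and are $O(t^2)$ as $t\to0$. Hence
\[ \mathcal G_Tf=\int_0^T\Bigl[\Bigl(-\partial_t\frac1{\sinh t}\Bigr)^k(T-t)^m\Bigr]\mathcal A_tf\,dt . \]
The functions $(T-t)^m$ and $1/\sinh t=2\sum_{l\geq0}e^{-(2l+1)t}$ are completely monotone on $(0,T)$. This property is preserved by products and by $-\partial_t$. So the bracket is nonnegative, which proves the claim.

Suppose that $u$ is a global solution. By Duhamel's principle,
\[ \bar u:=\int_0^T(T-t)^mu(t)\,dt=\mathcal G_Tu_1+\int_0^T\mathcal G_{T-t}|u_t(t)|^p\,dt\geq0 . \]
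Since $\lambda_0(X)<\rho^2$, there is a smooth, connected, relatively compact domain $\Omega\supset\operatorname{supp}u_1$ whose first Dirichlet eigenvalue satisfies $\lambda_\Omega<\rho^2$. If $X$ is compact we take $\Omega=X$. Let $\Psi>0$ be the corresponding eigenfunction, with $\int_\Omega\Psi=1$. Its outer normal derivative $\partial_{\mathbf n}\Psi$ is nonpositive, so Green's formula gives
\[ \int_\Omega(\rho^2\bar u\Psi-\nabla\bar u\cdot\nabla\Psi)=(\rho^2-\lambda_\Omega)\int_\Omega\bar u\Psi-\int_{\partial\Omega}\bar u\,\partial_{\mathbf n}\Psi\geq0 . \]
Put $a(t)=\int_\Omega u_t\Psi$. We test \eqref{eq:main} with $(T-t)^m\Psi$, where $\Psi$ is extended by zero. The last inequality and Jensen's inequality give
\[ T^ma(0)+\int_0^T(T-t)^m|a|^p\,dt\leq m\int_0^T(T-t)^{m-1}a\,dt . \]
By Young's inequality, $T^ma(0)\lesssim\int_0^T(T-t)^{m-p'}dt$. So $a(0)\lesssim T^{1-p'}$ for all $T>0$. This contradicts $a(0)>0$.
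\end{proof}

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{lemma}{0}

Here we fix some notation and state the known results used above.

\begin{notation}
We write $\jb t=(1+t^2)^{1/2}$, and $q'$ for the exponent conjugate to $q$. The constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $X$, $\kappa$, $F$ and the fixed exponents and cut-off functions. They do not depend on the times or on the frequency $M$.
\end{notation}

\begin{notation}
For $y\in\Hn$, $S_y$ is the unit sphere of $T_y\Hn$, with its probability measure $d\theta$. For $\theta\in S_y$,
\[ z=z_{y,\theta}(x)=\lim_{l\to\infty}\bigl(d(x,\exp_y(l\theta))-l\bigr) \]
is the Busemann function. It satisfies $|z|\leq d(x,y)$, and its covariant $x$-derivatives of each positive order are bounded, uniformly in $(y,\theta)$.
\end{notation}

The following facts of spherical analysis can be found in \cite{He,APV}.

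\begin{lemma}\label{lem:spherical}
The spherical functions of $\Hn$ are $\varphi_\lambda(d(x,y))=\int_{S_y}e^{(i\lambda-\rho)z}d\theta$, and $0<\varphi_0(d)\lesssim\jb de^{-\rho d}$. In particular
\[ |\nabla_x^j\partial_\lambda^l\varphi_\lambda(d)|\lesssim\jb\lambda^j\jb d^l\varphi_0(d),\qquad\lambda\in\R . \]
For an even Schwartz function $m$, the kernel of $m(\sqrt{-\Delta-\rho^2})$ on $\Hn$ is \eqref{eq:kernel}. The Plancherel density $\mu$ is an even symbol of order $n-1$, and $\mu(\lambda)/\lambda^2$ is smooth on $\R$.
\end{lemma}

The first two statements of the next lemma are the finite propagation speed calculus of \cite{CGT} and \cite[Chapter XII]{Tay}. The others are standard consequences.

\begin{lemma}\label{lem:LP}
The kernels of $\Pi_M$ and $P_M$ vanish for $d(x,y)>r_0$. In the charts of Section~\ref{sec:linear}, the families $M^aP_M$, for each $a\in\R$, and $M^a\Pi_M$, for each $a\leq0$, are bounded sets of pseudodifferential operators of class $S^a_{1,0}$. Consequently:
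\begin{itemize}
\item $P_M$ and its commutator with a fixed smooth vector field map $H^e$ to $H^{e+a}$ locally, with norm $O(M^a)$, for all $a,e\in\R$;
\item the same holds for $\Pi_M$ if $a\geq0$;
\item the kernel of $P_M$ is $O(M^n(1+Md(x,y))^{-n-2})$.
\end{itemize}
\end{lemma}

Next we state the local energy estimate and the local Strichartz estimate of \cite{Kapi,MSS}, the latter combined with the Sobolev embedding.

\begin{lemma}\label{lem:Strichartz}
Let $\Box u=0$ and $\bu(0)=\bff$. Let $a\in\R$, $\max\{2,\frac4{n-1}\}<b<\infty$, $0<\alpha<1$ and $\sigma>\frac n2-\frac1b+\alpha$. Then, uniformly in $i$,
\[ \sup_{|t|\leq1}\|\chi_i\bu(t)\|_{\cH^a}\lesssim\sum_{i'}\|\chi_{i'}\bff\|_{\cH^a},\qquad\|\chi_i\partial u\|_{L^b([0,1],C^\alpha)}\lesssim\sum_{i'}\|\chi_{i'}\bff\|_{\cH^\sigma}, \]
where the sums run over the $i'$ with $d(x_i,x_{i'})\leq6$.
\end{lemma}

The following composition estimate is the case $B^a_{2,2}=H^a$ of a theorem of Kateb \cite{Ka}; see also the survey \cite{BS}. Estimates in this range of $a$ were used for the Schr\"odinger and heat equations in \cite{PT}.

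\begin{lemma}\label{lem:Kateb}
Let $p>1$ and $0<a<p+\frac12$. For every real valued $g\in H^a(\R^n)\cap L^\infty(\R^n)$,
\[ \||g|^p\|_{H^a}\lesssim\|g\|_{L^\infty}^{p-1}\|g\|_{H^a}. \]
\end{lemma}

Finally we recall the solution formula for the shifted wave equation \cite{LP,He}.

\begin{lemma}\label{lem:formula}
Let $\kappa=0$, $k=\lfloor n/2\rfloor-1$ and $f\in C^\infty(\Hn)$. Let $\bar f(l,x)$ be the mean of $f$ over the sphere of center $x$ and radius $l$. For $t>0$, the solution of $\Box u=0$ with data $(0,f)$ is $\bigl(\frac1{\sinh t}\partial_t\bigr)^k\mathcal A_tf$, where, with $C_n>0$,
\[ \mathcal A_tf=C_n\begin{cases}(\sinh t)^{n-2}\,\bar f(t,\cdot),&n\text{ odd},\\[1mm] \displaystyle\int_0^t\frac{(\sinh l)^{n-1}\,\bar f(l,\cdot)}{\sqrt{\cosh t-\cosh l}}\,dl,&n\text{ even}.\end{cases} \]
In particular $\mathcal A_t$ preserves positivity, and $t^{-2k-1}\mathcal A_tf$ is smooth up to $t=0$.
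\end{lemma}

\end{document}
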